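# Self-screening of phase slips and the c-axis conductivity of layered superconductors at high fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusing pancake vortices produce a $c$-axis conductivity proportional to the in-plane one. The known coefficient is of lowest order in the Josephson coupling $E_J$ and contains an undetermined cutoff $r_{\max}$. We determine this cutoff, without expanding in $E_J$, in a model with interacting mobile pancakes. Matching variational bounds give $\sigma_J/\sigma_{ab}=\pi s^2E_J^2A/[T^2\ln(r_{\max}^2/r_0^2)]$ with $r_{\max}^2=s^2\sigma_{ab}/(\sigma_q+\sigma_J/2)$. Here $\sigma_J$ and $\sigma_q$ are the Josephson and quasiparticle parts of $\sigma_c$, $s$ is the interlayer spacing, $A$ is the phase correlation area, and $r_0$ is an explicit short length. The relation is asymptotically exact at large anisotropy, including the constant under the logarithm.

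---

In a $c$-axis field of a few tesla, Bi$_2$Sr$_2$CaCu$_2$O$_x$ (BiSCCO) remains resistive far below $T_c$. Its two resistivity components differ by five or six orders of magnitude, yet they fall on cooling with the same activation energy [1,2]. Early descriptions of $\rho_c$ regarded every area $a_0^2=\Phi_0/B$ as a separate noisy Josephson junction [3]. Koshelev [4] supplied a microscopic mechanism: mobile pancake vortices, of concentration $n$ and diffusion constant $D$, both cause the in-plane resistivity and randomize the interlayer phase. To lowest order in $E_J$ he obtained

$$
\frac{\sigma_c}{\sigma_{ab}}\approx\frac{2\pi}{\ln(nr_{\max}^2)\,\ln(r_{\max}/a_0)}\,\frac{\Phi_0s^2E_J^2}{BT^2}. \tag{1}
$$

The second logarithm in Eq. (1) is static. Later work replaced it by the area $A\sim\Phi_0/B$ under the equal-time phase correlation function, which can be computed from the structure of the liquid [5,6]. The first logarithm is dynamic. Distant pancakes add $\int d^2R/R^2$ to the phase slip rate, and in uncoupled layers this integral diverges. Reference [4] left its cutoff open, Ref. [5] kept it as a parameter, and Ref. [6] extracted the rate from experiment. We know of no calculation of it.

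In this Letter we show that the Josephson currents supply the cutoff themselves, by short-circuiting the long-wave voltage noise of the layers. Phase diffusion set by the resistance of the environment is familiar for one junction [7], and charge spreading plays a similar role in single-electron tunneling [8]. Here the environment consists of the other junctions, and perturbation theory fails once $\sigma_J$ exceeds $\sigma_q$. We therefore bound $\sigma_J$ from both sides. The use of trial functions of increasing degree to find a logarithmic correction comes from work on two-dimensional superdiffusion [9].

We divide each layer into square cells of area $A$ and use $\sqrt A$ as the unit of length. The junction $b=(l,\mathbf r)$ joins the cells at $\mathbf r$ in layers $l$ and $l+1$ and has phase difference $\varphi_b$. Mobile pancakes sit at $\mathbf R_{li}$. In units of $T$ the energy is

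$$
H=-K\sum_b\cos\varphi_b+H_0,\qquad H_0=\sum_l\sum_{i<j}U(\mathbf R_{li}-\mathbf R_{lj}),\qquad K=\frac{E_JA}{T}. \tag{2}
$$

The $\varphi_b$ include the phases of the pinned vortices, which we take to be thermalized and random from cell to cell. In equilibrium the $\varphi_b$ are thus independent of one another and of the mobile pancakes. Their average cosine is $m=I_1(K)/I_0(K)=K/2+O(K^3)$, in agreement with Ref. [5].

We assume that $U$ is smooth and that $r^2|\nabla\nabla U|$ is bounded. This covers a logarithmic repulsion with a soft core, as well as the choice $U=0$ of Ref. [4]. We also assume that the mobile pancakes form a liquid, in the sense that their pair correlation function $h_2$ has $n\int|h_2|\,d^2r$ bounded independently of the sample size.

The phases evolve according to

$$
\dot\varphi_b=\dot\theta_{l+1,\mathbf r}-\dot\theta_{l,\mathbf r},\qquad
\dot\theta_{l,\mathbf r}=\eta_{l,\mathbf r}+\sum_i\dot{\mathbf R}_{li}\cdot\mathbf G(\mathbf R_{li}-\mathbf r). \tag{3}
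$$

Here $\mathbf G$ is the phase gradient of one vortex, smoothed over a cell: $\mathbf G(\mathbf q)=-2\pi i\,\hat{\mathbf z}\times\mathbf q/q^2$ for $0<q<\pi$, and zero otherwise. The term $\eta$ describes creep of the pinned vortices, modeled as an Ohmic sheet resistance $\rho_0>0$. The velocities $v=(\dot{\mathbf R},\eta)$ follow overdamped Langevin dynamics with energy (2) and dissipation

$$
P(v)=\frac1D\sum_{l,i}\dot{\mathbf R}_{li}^2+\frac1{\rho_0}\sum_{l,\langle\mathbf r\mathbf r'\rangle}(\eta_{l,\mathbf r}-\eta_{l,\mathbf r'})^2+g_q\sum_b\dot\varphi_b^2 , \tag{4}
$$

where $g_q>0$ is the quasiparticle shunt.

Pair forces cancel in a uniform drift. An isolated layer therefore has $s\sigma_{ab}=(2\pi c/\Phi_0)^2T/\rho$, with $\rho=\rho_0+\rho_1$ and $\rho_1=4\pi^2nD$. For $\rho_0\to0$ this is the conductivity used in Ref. [4]. We choose the unit of time so that $\rho=1$. A junction conductance $g$ then corresponds to a $c$-axis conductivity $\sigma$ through $g=\sigma A/s^2\sigma_{ab}$. Constants $C$ and $O(\cdot)$ may depend on $n$, on $\rho_0/\rho$ and on the two bounds assumed above, but not on $K$ or $g_q$.

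A uniform voltage adds the same drift to every $\varphi_b$. Linear response gives the conductance $g_q+g_J$, where $g_J$ is the $z\to0$ limit of the Kubo integral

$$
g_J(z)=\int_0^\infty\! dt\,e^{-zt}\langle I(t)I(0)\rangle=\sup_f\big[2\langle If\rangle-z\langle f^2\rangle-\mathcal E(f)\big]. \tag{5}
$$

Here $I=K\sum_b\sin\varphi_b$, and $\mathcal E(f)=\langle\max_v[2v\cdot\nabla f-P(v)]\rangle$ is the Dirichlet form of the dynamics, $v\cdot\nabla f$ being the rate of change of $f$ at velocity $v$. Averages of extensive quantities are given per junction. The sample is periodic. We send the number of layers to infinity, then their area, and finally let $z\to0$. Our bounds hold for every limit point.

We first describe the purely resistive stack. Let $p=(\mathbf q,k)$, $Q^2=2-2\cos k$ and $\hat q^2=4-2\cos q_x-2\cos q_y$, and let $\int_p$ denote the Brillouin zone average. Define

$$
Z=\frac{\rho_0}{\hat q^2}+\frac{\rho_1}{q^2}\mathbf 1_{q<\pi},\qquad M_g(p)=\frac1{g+1/(Q^2Z)},\qquad \Gamma(g)=\int_pM_g . \tag{6}
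$$

Thus $\Gamma(g)$ is the resistance measured across one junction when every junction has conductance $g$. We set $M_g=0$ at $k=0$, write $M=M_{g_q}$, and attach junction indices to denote real-space kernels. At small $g$,

$$
\Gamma(g)=\frac1{2\pi}\ln\frac1{gr_0^2}+O(g\ln g),\qquad r_0^2=e\,32^{-\rho_0}\pi^{-2\rho_1}. \tag{7}
$$

Indeed, the $\mathbf q$ average of $Z/(1+xZ)$ is $(4\pi)^{-1}\ln(32^{\rho_0}\pi^{2\rho_1}/x)+O(x\ln x)$. One then puts $x=gQ^2$ and notes that $Q^2$ and $Q^2\ln Q^2$ both average to 2. Since $M_g\le C/(g+q^2)$, the Hausdorff–Young inequality also gives

$$
\sum_{b'}|L_{bb'}|^\nu\le C/g\qquad(\nu=2,3,4)\quad\text{whenever }0\le L(p)\le M_g(p). \tag{8}
$$

The parameters of the calculation are

$$
\Lambda=\ln\frac1{g_q+K^2},\qquad \Lambda_q=\ln\frac1{g_q},\qquad \varepsilon=\frac{\ln\Lambda_q}{\Lambda}. \tag{9}
$$

We assume that $\Lambda$ is large and $\varepsilon$ is small. This permits $g_q$ to be any fixed power of $K$, or much smaller still. Put

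$$
\Gamma_0=\Lambda/2\pi,\qquad \mu=m^2/\Gamma_0,\qquad g_1=g_q+\mu,\qquad M_1=M_{g_1},\qquad \Gamma_1=\Gamma(g_1).
$$

Then $\Gamma_1=\Gamma_0+O(\ln\Lambda)$ and $K^2\le C\Lambda g_1$.

We use the variables $s_b=\sin\varphi_b$ and $c_b=\cos\varphi_b-m$. They have zero means, are uncorrelated, and have variances $1/2+O(K^2)$. Integration by parts gives $K\langle s_b^2\rangle=m$. Products of zero-mean functions of single phases are orthogonal unless they involve the same junctions. The variance of a sum of such products, of bounded degree, is therefore at most $C$ times the sum of the squared coefficients. The structure factor of a field $a_b$ is denoted by $S_a(p)$.

Both bounds involve the objects

$$
w(p)=-\frac m{\Gamma_0}\,[M_1(p)-\Gamma_1],\qquad f_2=\sum_{b,b'}w_{bb'}s_bc_{b'},\qquad J_b=\sum_{b'}w_{bb'}(c_bc_{b'}-s_bs_{b'}). \tag{10}
$$

The kernel has $w_{bb}=0$ and $|w(p)|\le1/m$. Writing $\sum$ for a sum over the second index of a kernel, we have from Eq. (8)

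$$
\Gamma_0\sum w^2\le\mu\int_pM_1^2\le C,\qquad \sum w^4\le\frac{Cm^4}{\Gamma_0^4\,g_1}. \tag{11}
$$

Pairing the factors in $\langle J_bJ_{b'}\rangle$ shows that $S_J\le C/\Lambda$ and that, for any even kernel $L$,

$$
\int_pL\,S_J=\big[\tfrac12+O(K^2)\big]\Big(L_{bb}\sum w^2+\sum w^2L\Big). \tag{12}
$$

We begin with the lower bound on $g_J$. Let $f$ depend only on the phases, and put $j_b=\partial_bf$, where $\partial_b=\partial/\partial\varphi_b$. In the maximum defining $\mathcal E$, pair $j''=g_qMj$ with the shunt term of $P$ and $j'=j-j''$ with the in-plane terms. Maximizing the two parts separately can only increase the result. For each mode the first part gives $|j''|^2/g_q$. The second gives $Q^2Z|j'|^2$ after averaging over the pancakes. Adding them, we find

$$
\mathcal E(f)\le\|j\|^2\equiv\int_pM\,S_j . \tag{13}
$$

The choice $f=\sum_b s_b$ reproduces lowest-order theory, with a slip rate $\Gamma(g_q)$ that diverges as $g_q\to0$. To screen this divergence we take

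$$
f=\sum_bs_b+f_2-\frac1m\sum_{1,2,3}{}'\,\beta_{12}w_{23}\,s_1(c_2c_3-s_2s_3), \tag{14}
$$

where the last sum runs over distinct junctions. Here $\beta=\kappa^2M_2$, with $\kappa=m/\Lambda_q^2$ and $M_2=M_{g_q+\kappa^2}$. Equations (7) and (8) give

$$
\sum\beta^2\le C\kappa^2,\qquad |\beta_{bb'}|\le C\kappa^2\Lambda_q,\qquad \Gamma_2\equiv\int_pM_2=\Gamma_0+O(\ln\Lambda_q).
$$

Using $\partial_bs_b=m+c_b$ and $\partial_bc_b=-s_b$, we obtain

$$
\partial_bf=m+[(1-\mu M_1)c]_b+[(1-\beta)J]_b+X_b+Y_b,\qquad
X_b=\sum_{1\ne2}(\beta_{1b}+\beta_{12})\,w_{2b}\,s_1s_2 . \tag{15}
$$

The term $Y_b$ consists of $\mu\Gamma_1c_b$, the sum $\sum_2(\beta_{bb}+\beta_{b2})w_{b2}(c_bc_2-2s_bs_2)$, and all cubic monomials. The constant $m$ does not contribute to the norm (13).

The last two terms of Eq. (15) are small. We have $\langle Y_b^2\rangle\le C(K^4+\kappa^4\Lambda_q^2+\kappa^2/m^2)\le C\Lambda_q^{-4}$. Every monomial of $Y_b$ contains a variable of junction $b$, so a given set of junctions occurs in at most three of the $Y_b$. Since $|M_{bb'}|\le\Gamma(g_q)$, it follows that $\|Y\|^2\le3\Gamma(g_q)\langle Y_b^2\rangle$.

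For any numbers $t_b$, the sum $\sum_b t_bX_b$ is an off-diagonal quadratic form in the $s_b$. The Hilbert–Schmidt norm of its matrix is at most $2\max|w(p)|\,(\sum\beta^2)^{1/2}(\sum_b t_b^2)^{1/2}$. Hence $S_X\le C\kappa^2/m^2$. Together these estimates give $\|X+Y\|^2\le C\Lambda_q^{-3}\le C\Lambda^{-3}$.

The two main terms of Eq. (15) are orthogonal. Since $1-\mu M_1=M_1/M$, the first has squared norm

$$
\tfrac12\Gamma_1-\tfrac12\mu\int_pM_1^2+O(K^2\Lambda). \tag{16}
$$

For the second we use $(1-\beta)^2M\le M_2$ and Eq. (12). The difference $M_2(p)-M_1(p)$ has a fixed sign, so its real-space kernel is bounded by $|\Gamma_2-\Gamma_1|=O(\ln\Lambda_q)$. Equation (8) with $\nu=2,3$ then gives $\sum w^2|M_2|=O(\varepsilon)$. By Eq. (11), the second squared norm is at most $\frac12\mu\int_pM_1^2+O(\varepsilon)$.

The integrals of $M_1^2$ cancel, and the triangle inequality yields $\mathcal E(f)\le\Gamma_1/2+O(\varepsilon)$. Also $\langle If\rangle=m$ and $\langle f^2\rangle=1/2+O(1/\Lambda)$. Optimizing the amplitude of $f$ in Eq. (5), we arrive at

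$$
g_J(z)\ \ge\ \frac{K^2/2}{z(1+C/\Lambda)+\Gamma_1+C\varepsilon}. \tag{17}
$$

For the upper bound we use flows, that is, velocities $v$ that depend on the configuration. Integration by parts gives $\langle v\cdot\nabla f\rangle=\langle f\,\delta v\rangle$, where

$$
\delta v=\sum_b\delta_b\dot\varphi_b+\sum_{l,i}(\nabla_{li}H_0-\nabla_{li})\cdot\dot{\mathbf R}_{li},\qquad\delta_b=Ks_b-\partial_b .
$$

The definition of $\mathcal E$ implies $\langle f\,\delta v\rangle^2\le\mathcal E(f)\langle P(v)\rangle$.

We also need a spectral gap. Fix the pancakes and the column sums $\sum_l\varphi_{l,\mathbf r}$, which the dynamics conserves. The remaining variables $\theta_{l,\mathbf r}$ form independent XY rings. We apply the criterion of Helffer and Ledoux [10]. Let $\mathcal L=\sum_i\mathcal L_i$ generate the gradient dynamics of the $\theta_i$. The Bochner identity gives

$$
\langle(\mathcal Lf)^2\rangle\ge\sum_i\langle(\mathcal L_if)^2\rangle+\sum_{i\neq j}\langle\partial_if\,\partial_i\partial_jH\,\partial_jf\rangle .
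$$

Each one-site gap is at least $e^{-4K}$, because the one-site potential varies by at most $4K$. The off-diagonal Hessian has norm at most $2K$. The gap is therefore at least $e^{-4K}-2K>1/2$. Choosing $\dot{\mathbf R}=0$ and $\eta\propto\partial f/\partial\theta$ in the definition of $\mathcal E$, we see that the conditional variance of $f$ averages to at most $C\mathcal E(f)$.

Now suppose that a flow satisfies $\delta v=\Gamma'\sum_bs_b+h$, where $h$ is a sum of products of one to three zero-mean functions of distinct phases, with coefficients depending on the pancakes. The conditional mean of $h$ is exponentially small in the number of layers, so it drops out of Eq. (5) at any $z>0$. The two inequalities just derived then give

$$
g_J\le\frac{K^2}{\Gamma'^2}\Big(\langle P(v)\rangle^{1/2}+C\langle h^2\rangle^{1/2}\Big)^2 . \tag{18}
$$

We build the flows as follows. Take an even kernel with $0\le L\le M_1$, supported in $q<q_m$, and a junction $b'$. Define layer voltages $\vartheta$ by $\vartheta_{l+1,\mathbf r}-\vartheta_{l,\mathbf r}=L_{bb'}$, and put $y=\vartheta/Z$ in Fourier space. The elementary flow centered at $b'$ is

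$$
\eta=\frac{\rho_0\,y}{\hat q^2},\qquad \dot{\mathbf R}_{li}=\mathbf u_l(\mathbf R_{li}),\qquad \mathbf u_l(\mathbf R)=D\sum_{\mathbf r}\mathbf G(\mathbf R-\mathbf r)\,y_{l,\mathbf r}, \tag{19}
$$

with $\eta=\vartheta$ at $\mathbf q=0$. For uniformly spread pancakes it gives $\dot\theta=\vartheta$ and dissipates $\int_pL^2/M$. The field $\mathbf u$ is divergence-free and obeys $|\mathbf u(p)|\le C/nq$. Hence

$$
|\mathbf u_l(\mathbf R)|\le\frac{Cq_m}n,\qquad \sum_l\int|\nabla\mathbf u_l|^2\le\frac{Cq_m^2}{n^2},\qquad \sum_l\int\mathbf u_l^2\le\frac Dn\int_pL\le\frac{C\Lambda}{n^2}.
$$

The discreteness of the pancakes adds a fluctuation of zero mean to $\dot\theta$. We cancel its components with $q<\kappa_0$ by subtracting them from $\eta$. The rest changes the junction voltage to $L_{bb'}+\Xi_{bb'}$. In a liquid, $\mathrm{Var}\sum_iF(\mathbf R_i)\le Cn\int F^2$ for any function $F$. The part of $\mathbf G$ with $q>\kappa_0$ has squared norm $O(|\ln\kappa_0|)$, and the discrete gradient of the other part has squared norm $O(\kappa_0^2)$. It follows that

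$$
\langle\Xi_{bb'}^2\rangle\le\frac{Cq_m^2|\ln\kappa_0|}{n},\qquad \sum_b\langle\Xi_{bb'}^2\rangle\le\frac{C\Lambda|\ln\kappa_0|}{n},\qquad \Delta P\le\frac{C\Lambda}{n}\big(\kappa_0^2+g_q|\ln\kappa_0|\big), \tag{20}
$$

where $\Delta P$ is the mean extra dissipation. We take $\kappa_0=1/\Lambda$, so that $\Delta P=O(1/\Lambda)$.

The elementary flow also changes the interaction energy, at a rate $\tau_{b'}=\sum_{l,i}\mathbf u_l(\mathbf R_{li})\cdot\nabla_{li}H_0$ of zero mean. As in the theory of the high-frequency shear modulus [11], integration by parts gives

$$
\langle\tau_{b'}^2\rangle=\frac{n^2}2\sum_l\iint(1+h_2)\,\Delta\mathbf u_l\cdot\nabla\nabla U\cdot\Delta\mathbf u_l\ \le\ Cq_m^2 , \tag{21}
$$

where $\Delta\mathbf u=\mathbf u(\mathbf R)-\mathbf u(\mathbf R')$. The term without $h_2$ vanishes because $\nabla\cdot\mathbf u=0$. The other is bounded by $C\sum_l\int|\nabla\mathbf u_l|^2$ under our two assumptions.

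A superposition of elementary flows with amplitudes $a_b(\varphi)$ thus has

$$
\delta v=\sum_{b,b'}(L+\Xi)_{bb'}\,\delta_ba_{b'}+\sum_ba_b\tau_b,\qquad
\langle P\rangle=\int_p\frac{L^2}{M}S_a+O\Big(\frac{\max S_a}{\Lambda}\Big). \tag{22}
$$

We add three flows. The first has $L=M_1$ and $a_b=c_b$, and its dissipation is given by Eq. (16) up to $O(1/\Lambda)$. Since $\delta_bc_b=s_b+Ks_bc_b$,

$$
\delta v_1=\Gamma_1\sum_bs_b-\frac{K\Gamma_0}{m}f_2+\sum_b(\Xi_{bb}s_b+\tau_bc_b)+h_1 , \tag{23}
$$

where $h_1=K\Gamma_1\sum_bs_bc_b+K\sum_{b,b'}\Xi_{bb'}s_bc_{b'}$ has variance $O(K^2\Lambda^2)$.

The second flow removes $f_2$. Its kernel $M_3$ is $M_{g_3}$ restricted to $q<\Lambda^{-2}$, with $g_3=\Lambda^4g_1$. Thus $\Gamma_3\equiv\int_pM_3=\Gamma_0+O(\ln\Lambda)$. Its amplitudes are $\alpha J_b$, with $\alpha=K\Gamma_0/2m\Gamma_3=1+O(\varepsilon)$. Using also $\delta_bs_b=-c_b+(Ks_b^2-m)$, we find $\sum_b\delta_bJ_b=2f_2+O(K)$. So $\delta v_2=(K\Gamma_0/m)f_2+\alpha h_2'$. By Eqs. (8), (11), (20) and (21), the parts of $h_2'$ have the following variances.

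- The $O(K)$ terms just mentioned contribute $O(K^2\Lambda)$.
- The cubic terms $K(M_3+\Xi)_{bb'}s_bw_{b'b''}(c_{b'}c_{b''}-s_{b'}s_{b''})$ contribute at most $C(K^2/\Lambda)(1/g_3+\Lambda\ln\Lambda)=O(\Lambda^{-4})$.
- The terms $M_{3,bb'}w_{bb'}\delta_b(c_bc_{b'}-s_bs_{b'})$ contribute at most $C(\sum w^4\sum M_3^4)^{1/2}=O(\Lambda^{-3})$.
- The remaining terms, containing $\Xi$ or $\tau$, contribute at most $C\Lambda^{-4}\ln\Lambda\sum w^2=O(\Lambda^{-4})$.

The Schwarz inequality likewise gives $\sum w^2|M_3|=O(\Lambda^{-3})$. Since $M_3^2/M\le M_3$, Eqs. (11), (12) and (22) bound the dissipation of this flow by $\frac12\mu\int_pM_1^2+O(\varepsilon)$.

The third flow removes the third term of Eq. (23) by creep alone. We use the kernel $M_3$ with $\dot{\mathbf R}=0$ and $\eta=\vartheta$. The amplitudes are $a_b=(\tau_bs_b-\Xi_{bb}c_b)/\Gamma_3$, with $\tau$ and $\Xi$ taken from the first flow. Their dependence on the pancakes is harmless, because this flow does not move pancakes. They are uncorrelated and have $\langle a_b^2\rangle\le C\Lambda^{-2}\ln\Lambda$. The dissipation is therefore at most $C\Gamma_3\langle a_b^2\rangle=O(\varepsilon)$. The diagonal terms of $\delta v_3$ give the required cancellation, and the remainder has variance at most $CK^2(\Gamma_3^2+1/g_3)\langle a_b^2\rangle=O(\Lambda^{-4})$.

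It remains to check the cross terms in $\langle P(v_1+v_2+v_3)\rangle$. Those involving $v_2$ vanish, because $J$ is quadratic in $s_b,c_b$ and the other amplitudes are linear. The flow $v_3$ has zero average over pancake positions, so it couples only to the fluctuating part of $v_1$. That part dissipates $O(1/\Lambda)$, and the cross term is $O(\varepsilon)$ by the Schwarz inequality.

The total flow thus has $\Gamma'=\Gamma_1$, $\langle P\rangle\le\Gamma_1/2+O(\varepsilon)$ and $\langle h^2\rangle=O(\Lambda^{-3})$. Equation (18) gives

$$
g_J\ \le\ \frac{K^2/2}{\Gamma_1-C\varepsilon}. \tag{24}
$$

The bounds (17) and (24) match. They also show that $g_J/2=\mu[1+O(\varepsilon)]$, so that $\Gamma_1=\Gamma(g_q+g_J/2)+O(\varepsilon)$. Restoring units, we obtain our central result:

$$
\boxed{\ \frac{\sigma_J}{\sigma_{ab}}=\frac{\pi s^2E_J^2A}{T^2\,\big[\ln(r_{\max}^2/r_0^2)+O(\varepsilon)\big]},\qquad r_{\max}^2=\frac{s^2\sigma_{ab}}{\sigma_q+\sigma_J/2}\ } \tag{25}
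$$

Here $\sigma_c=\sigma_q+\sigma_J$ and $r_0^2=eA\,32^{-\rho_0/\rho}\pi^{-2\rho_1/\rho}$.

The cutoff is the distance over which an injected current spreads before it leaks into the neighboring layers. The pancake interaction enters only the error term, so even a logarithmic repulsion does not cut off the divergence. For $\sigma_J\gg\sigma_q$, Eq. (25) becomes a closed equation for the anisotropy, with solution $g_J\simeq\pi K^2/\ln(1/K^2)$. At fixed $A$ the two conductivities then share their activation energy. Their ratio, however, behaves as $E_J^2/\ln(1/E_J)$, which no finite order of perturbation theory reproduces.

The same bounds fix the frequency dependence. Because the dynamics is reversible, $g_J(z)=Km\,\overline{(z+\lambda)^{-1}}$, where the bar denotes an average over a probability distribution of relaxation rates $\lambda$. Put $x=\Gamma_1/\lambda$. Equation (24) gives $\bar x\le1+C/\Lambda$, and Eq. (17) at $z=\Gamma_1$ gives $\overline{x/(1+x)}\ge1/2-C/\Lambda$. The identity

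$$
\frac{(x-1)^2}{1+x}=x+1-\frac{4x}{1+x}
$$

and the Schwarz inequality then imply $\overline{|x-1|}=O(\Lambda^{-1/2})$. The function $x/(1-i\omega x/\Gamma_1)$ has an $x$ derivative of modulus at most one. Hence, uniformly in $\omega$,

$$
\frac{\sigma_J(\omega)}{\sigma_J(0)}=\frac1{1-i\omega/\omega_{ps}}+O(\Lambda^{-1/2}),\qquad
\omega_{ps}=\frac{2\pi c^2T}{\Phi_0^2s\sigma_{ab}}\ln\frac{r_{\max}^2}{r_0^2}. \tag{26}
$$

The Lorentzian shape proposed in Ref. [4] therefore survives beyond lowest order, and its width is now determined. Equation (26) also explains the factor $1/2$ in Eq. (25). A junction loses its phase at the rate $\omega_{ps}$, so it probes its surroundings at the imaginary frequency $i\omega_{ps}$, where $\sigma_J$ has half its static value.

The derivation has several restrictions. It is asymptotic, and we have not evaluated the constants in the error terms. The upper bound requires a nonzero share $\rho_0/\rho$ of creep, which may be arbitrarily small but is held fixed. The value of $r_0$ depends on our description of a cell. The cell description of the pinned vortices is itself an assumption. Like Eq. (1), the model omits the Debye–Waller factors from elastic and spin-wave fluctuations [4,6]. It also omits the interlayer capacitance, which requires $\omega_{ps}$ to lie well below the Josephson plasma frequency $\omega_p$.

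Our estimate of the error in Eq. (25) grows when the mobile pancakes are very dilute, but a weaker statement is uniform in $n\le1$. The bound (17) does not depend on $n$. For $U=0$ and $n\ge\Lambda^4g_1$, use a single flow with $a_b=c_b$ and with $L=M_{\Lambda^2g_1}$ restricted to $q<q_m$, where $q_m^2=\kappa_0^2=n/\Lambda^2$. Equations (8) and (20) give

$$
2\pi\Gamma'=\ln(n/g_1)-O(\ln\Lambda),\qquad \langle P\rangle\le\Gamma'/2+O(1/\Lambda),\qquad \langle h^2\rangle=O(1/\Lambda),
$$

with constants independent of $n$. By Eq. (18), the bracket in Eq. (25) is then never smaller than $\ln(nr_{\max}^2)-C\ln\Lambda$. For smaller $n$ this inequality is trivial. The logarithm of Ref. [4], with our $r_{\max}$, is thus a lower limit at any dilution, up to $O(\ln\Lambda)$.

For comparison with experiment, both $E_J$ and $A$ can be eliminated. The plasma frequency measures the average Josephson energy, $\omega_p^2=16\pi^3c^2sE_Jm/\epsilon_c\Phi_0^2$, where $\epsilon_c$ is the dielectric constant [5,6]. Equation (25) becomes

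$$
\frac{\sigma_J}{\sigma_{ab}}\,\ln\frac{s^2\sigma_{ab}}{(\sigma_q+\sigma_J/2)\,r_0^2}\simeq\frac{\epsilon_c\,s\,\Phi_0^2\,\omega_p^2}{8\pi^2c^2T}. \tag{27}
$$

Apart from $r_0$ under the logarithm, every quantity here can be measured on one crystal.

As an illustration, take $s=15$ Å and the ratio $\sigma_c/\sigma_{ab}\approx2.7\times10^{-6}$ at 60 K and 1 T, quoted in Ref. [4] from the data of Ref. [2]. Neglecting $\sigma_q$, we find $r_{\max}\approx1.3\ \mu$m, or about $28a_0$. With $A\approx\Phi_0/B$ and $\rho_0\ll\rho$, the logarithm is about 8 and $K\approx0.08$. The coupling is therefore weak, but $\Lambda\approx5$ is only moderately large, and these numbers are estimates. Equation (25) does not account for the weak field dependence of the conductivity ratio noted in Ref. [4].

In summary, interlayer Josephson currents screen the phase slips that make them dissipative. In the model studied here this fixes the cutoff in the relation between $\sigma_c$ and $\sigma_{ab}$. The resulting closed equation holds for interacting pancakes and remains valid when the Josephson conductivity far exceeds the quasiparticle one.
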